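\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\curl}{\nabla\times}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Vortices and the classical limit of spinning heteronuclear quantum droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the energy and vortex content of large spinning self-bound droplets of a binary Bose mixture. We start from the three-dimensional, two-component Gross-Pitaevskii functional with the Lee-Huang-Yang term, and make no ansatz for the densities or the vortex lines. We prove that every stable classical rotating drop, oblate or prolate, is the large-$N$ limit of local energy minima, and we obtain the leading finite-size correction: a quantum droplet with angular momentum $L$ has the energy of the classical drop with angular momentum $L+[\frac14+o(1)]\hbar N\ln N$. The coefficient is independent of the masses, the interactions and the shape. We also find the sharp frequency at which each species acquires macroscopic vorticity. The heavier species alone carries it within a window whose end frequencies are in the ratio of the atomic masses. On the classical branches both species host vortices, in numbers proportional to their masses.
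\end{abstract}

\maketitle

\section{Introduction}

Quantum fluctuations can arrest the collapse of an attractive Bose-Bose mixture and turn it into a dilute self-bound liquid \cite{petrov}. Droplets of this liquid have been produced in $^{39}$K \cite{expK} and, with longer lifetimes, in $^{41}$K-$^{87}$Rb \cite{expKRb}. A large droplet has a uniform interior and a thin surface, like an ordinary drop. It consists, however, of two superfluids with different quanta of circulation, so it need not spin like one.

Caldara and Ancilotto \cite{CA} studied spinning K-Rb droplets numerically. They found that vortices form preferentially in the heavier species. They also found that vortex-hosting droplets lie on two branches in the plane of reduced angular momentum $\Lambda$ and angular velocity $\Omega$, which resemble the oblate and prolate branches of classical drops \cite{BS}. Their droplets held at most three vortices, and they attributed the remaining discrepancies to finite size. The same resemblance is known for $^4$He droplets \cite{gomez,He15}, where calculations show that vortices spoil the universality of the classical diagram \cite{He21}.

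Later work has considered several related settings. Vortex lattices in two-dimensional droplets are treated variationally in Ref.~\onlinecite{lattice2d}. Confined droplets with a vortex in one component are studied in Ref.~\onlinecite{nko}, and the interaction between vortices of different components in Ref.~\onlinecite{kiran}. Three-dimensional clusters of up to eight vortices in a trapped droplet are computed in Ref.~\onlinecite{dong}. Nucleation in the heavier species alone is reported for a trapped Na-Rb gas in Ref.~\onlinecite{narb}.

Rigorous results exist when the shape of the fluid is set by a container or a trap. The logarithmic energy of a vortex array, long familiar from the rotating bucket \cite{donnelly}, is derived in two dimensions in Ref.~\onlinecite{CY}. Three-dimensional vortex-density functionals are derived in Refs.~\onlinecite{BJOS,BJOS2}. The closest work to ours is that of Aftalion and Sandier \cite{AS}, who separate interface and vortex energies for two immiscible condensates filling a planar domain. They omit the centrifugal term, and the interface they identify is that of the system at rest. To our knowledge, the classical rotating drop has not been derived from the energy of a self-bound superfluid, and the rate at which it is approached has not been established.

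We do both here. For a droplet of $N$ atoms near any stable classical shape we prove (Theorem 2)
\begin{equation}
E(L)=E_{\rm cl}(L)+\left[\tfrac14+o(1)\right]\hbar\,\omega_{\rm cl}\,N\ln N .
\label{main}
\end{equation}
Here $E$ is measured from the bulk energy, and $E_{\rm cl}$ and $\omega_{\rm cl}=dE_{\rm cl}/dL$ are the energy and angular velocity of the classical drop. We also prove (Theorem 1) that species $i$ acquires macroscopic vorticity at
\begin{equation}
\omega_{c,i}=\frac{3\hbar}{2m_iR^2}\ln\frac R\xi
\label{omegac}
\end{equation}
to leading order, where $R$ is the droplet radius and $\xi$ a healing length. This is the value suggested by a straight vortex in a rigid sphere, a model used for helium \cite{BDV}. We show that bending the lines, deforming the surface, or binding vortices of the two species together cannot lower it.

The self-bound problem has two particular difficulties. The vortex energy is a small correction to the energy of a free surface, which rotation deforms at leading order. Also, the vacuum coexists with the liquid, so cavities cost no bulk energy and the usual Ginzburg-Landau lower bounds do not apply directly.

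\section{Method}

We use the energy functional
\begin{equation}
\int d\mathbf r\Big[\sum_{i=1}^2\frac{\hbar^2}{2m_i}|\nabla\psi_i|^2+\mathcal U(\rho_1,\rho_2)\Big],\qquad
\mathcal U=\frac12\sum_{i,j}g_{ij}\rho_i\rho_j+\mathcal C s^{5/2},
\label{func}
\end{equation}
where $\rho_i=|\psi_i|^2$, $s=g_{11}\rho_1+(m_2/m_1)^{3/5}g_{22}\rho_2$ and $\mathcal C=8(m_1/\hbar^2)^{3/2}/15\pi^2$. This is the effective Lee-Huang-Yang term of Ref.~\onlinecite{minardi}. We take $m_2\ge m_1$, $g_{ii}>0$ and $\delta g=g_{12}+\sqrt{g_{11}g_{22}}<0$. The couplings and the ratio $N_1/N_2$ are fixed as $N=N_1+N_2\to\infty$.

The proofs use only that $\mathcal U$ is $C^2$, is $O(|\rho|^2)$ at zero density, grows at least quadratically, and has the following coexistence property.

\medskip\noindent
(H) \emph{There are densities $\bar\rho_i>0$, in the ratio $N_1:N_2$, and chemical potentials $\mu_i<0$ such that $\mathcal U-\sum_i\mu_i\rho_i$ is nonnegative, vanishes only at $0$ and $\bar\rho$, and has a positive definite Hessian at $\bar\rho$.}
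\medskip

We check (H) at the usual composition $N_2/N_1=\sqrt{g_{11}/g_{22}}$. Let $\bar\rho$ be the zero-pressure state of this composition, and let $\mu_i=\partial_i\mathcal U(\bar\rho)$. Put $y=g_{11}\rho_1/s$, and call $y_1,y_2$ the values of $y,1-y$ at $\bar\rho$. Zero pressure means $\mathcal Cs^{5/2}=\frac23|\delta g|\bar\rho_1\bar\rho_2$, which gives
\begin{equation}
\mu_i\bar\rho_i=\delta g\,\bar\rho_1\bar\rho_2\big(1-\tfrac53y_i\big),\qquad
\det\mathcal U''(\bar\rho)=|\delta g|\big[\tfrac12\sqrt{g_{11}g_{22}}+|\delta g|(5y_1y_2-1)\big].
\end{equation}
If $2/5<y_1<3/5$, both $\mu_i$ are negative and the Hessian is positive definite.

For the global condition, write $\mathcal U=-\beta(y)s^2+\mathcal Cs^{5/2}$, where $\beta$ is a concave quadratic that is negative at $y=0,1$. Then $\inf_s\mathcal U/s=-\Theta(y)$ with $\Theta=4\beta_+^3/27\mathcal C^2$. The function $\Theta$ is strictly concave on one interval, convex on either side of it, and zero at $y=0,1$. The concave interval contains $y_1$, by the Hessian condition. The linear function $-\sum_i\mu_i\rho_i/s$ of $y$ is tangent to $\Theta$ at $y_1$ and positive at $y=0,1$. It therefore exceeds $\Theta$ for all $y\ne y_1$, which proves (H). For K-Rb with scattering lengths $a_{11}=65\,a_0$ and $a_{22}=100.4\,a_0$ \cite{CA} one has $y_1=0.427$, so (H) holds for every $\delta g<0$.

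Let $\sigma$ be the surface tension, that is, the least grand potential per unit area of a planar interface between $0$ and $\bar\rho$. We define
\begin{equation}
\rho_0=\bar\rho_1+\bar\rho_2,\quad m=\frac{m_1N_1+m_2N_2}{N},\quad
N=V\rho_0R^3,\quad V=\frac{4\pi}3,\quad
\xi=\frac{\hbar^2\rho_0}{m\sigma},\quad \ep=\frac\xi R\propto N^{-1/3}.
\end{equation}
Lengths, energies, frequencies and angular momenta are measured in units of $R$, $\hbar^2\rho_0R/m$, $\hbar/mR^2$ and $\hbar\rho_0R^3$. We set $c_i=N_i/N$, $M_i=m_i/m$ and $\alpha_i=c_i/2M_i$.

Write $\psi_i=\sqrt{\bar\rho_i}\,u_i$, $f_i=|u_i|$ and $\bp_i={\rm Im}(\bar u_i\nabla u_i)/f_i$, with $\bp_i=0$ where $f_i=0$. After subtracting $\sum_i\mu_iN_i$, the energy is
\begin{equation}
E=\int e+\sum_i\alpha_i\|\bp_i\|^2,\qquad
e=|\nabla f|_\alpha^2+\frac{W(f)}{\ep^2},\qquad \int f_i^2=V .
\end{equation}
Here $f=(f_1,f_2)$, $|\nabla f|_\alpha^2=\sum_i\alpha_i|\nabla f_i|^2$, $\|\cdot\|$ is the $L^2$ norm, and $W=(m\xi^2/\hbar^2\rho_0)(\mathcal U-\sum_i\mu_i\rho_i)$. By (H), $W$ has two wells, $0$ and $f^*=(1,1)$, and
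\begin{equation}
W\ge c\min(|f|^2,|f-f^*|^2),\qquad W\ge c|f|^4\ \text{ for large }|f|.
\label{wells}
\end{equation}

A spinning droplet in free space is only metastable, because a few distant atoms can carry all its angular momentum. We exclude this by taking $u_i\in H^1_0(\cB)$, where $\cB$ is any fixed ball large enough to hold the drop in its interior. None of our limits depends on $\cB$. The minima considered below then exist by the direct method.

The mass density is $n=\sum_ic_iM_if_i^2$, with center of mass $\mathbf X$. Put $\bA=\hat{\mathbf z}\times(\bx-\mathbf X)$. The angular momenta and the moment of inertia are
\begin{equation}
L_i=c_i\int f_i\,\bA\cdot\bp_i,\qquad L=L_1+L_2,\qquad I=\int n|\bA|^2 .
\end{equation}
Completing the square gives, for any $\omega$,
\begin{equation}
E=\int e+\sum_i\alpha_i\|\bq_i\|^2+\omega L-\tfrac12\omega^2I,\qquad
\bq_i=\bp_i-M_i\omega f_i\bA .
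\label{square}
\end{equation}

For a set $F$ we write $|F|$ for its volume, $P(F)$ for its surface area, $P(F;G)$ for the part of that area inside $G$, and $I(F)$ for the moment of inertia of $n=1_F$. We also put $\Delta(F)=\sum_i\int|f_i^2-1_F|$. The constants $c,C$ are independent of $\ep$, and limits $\ep\to0$ are taken along subsequences when necessary.

\section{Results}

\subsection{Surface energy}

The surface energy is of order $1/\ep$, and we need it with an error of order one. We use the following known facts about two-well potentials \cite{hetero}. A minimizing planar profile $\gamma(t)$ from $0$ to $f^*$ exists and solves $2\alpha_i\gamma_i''=\partial_iW(\gamma)$. Its energy equals the distance between the wells in the metric $2\sqrt W|df|_\alpha$, which is $1$ by our choice of $\xi$. The wells are nondegenerate, so $\gamma$ approaches them exponentially.

Part (a) of the first lemma is the standard Modica-Mortola bound \cite{modica}. Part (b) also limits the energy that can be stored in interior cavities. It plays the role of the planar localization theorem of Ref.~\onlinecite{AS}, with a bounded error in place of a logarithmic one.

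\medskip\noindent
{\bf Lemma 1.} \emph{Consider states with $\ep\int e\le C$.}

\emph{(a) Along a subsequence, $f_1^2$ and $f_2^2$ converge in $L^1$ to the same function $1_D$, with $|D|=V$ and $P(D)\le\liminf\ep\int e$.}

\emph{(b) Suppose $D$ is smooth. Fix an open set $G\Subset D$ and $K>0$. For small $\ep$ there is a set $F\subset\cB$ such that}
\begin{equation}
\int e\ \ge\ \frac{P(F)+K\Delta(F)}{\ep}+\frac12\int_Ge-C_{G,K}.
\label{surf}
\end{equation}

\noindent\emph{Proof.} Let $U(f)$ be the distance from $0$ to $f$ in the above metric, truncated at $1$. Then $|\nabla U(f)|\le2\sqrt W|\nabla f|_\alpha$. Near the two wells, $U\le C|f|^2$ and $1-U\le C|f-f^*|^2$ respectively. By Eq.~(\ref{wells}), $U(1-U)\le C_0^2W$ for some $C_0$. For fixed $\kappa\ge0$ define
\begin{equation}
h(t)=\int_0^t\Big(1-\frac{C_0\kappa\ep}{\sqrt{t'(1-t')}}\Big)_+dt',\qquad
\varphi=\frac{h(U(f))}{h(1)} .
\end{equation}
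Then $1\ge h(1)\ge1-\pi C_0\kappa\ep$ and $h'(U)\sqrt W\le(\sqrt W-\kappa\ep)_+$. The elementary inequality $W\ge(\sqrt W-\kappa\ep)_+^2+2\kappa\ep\sqrt W-\kappa^2\ep^2$ now gives
\begin{equation}
\ep e\ge h(1)|\nabla\varphi|+2\kappa\sqrt W-\kappa^2\ep .
\label{point}
\end{equation}
The level sets $F_t=\{\varphi>t\}$ satisfy, pointwise,
\begin{equation}
\int_0^1|f_i^2-1_{F_t}|\,dt=\varphi|f_i^2-1|+(1-\varphi)f_i^2\le C\sqrt W .
\label{level}
\end{equation}
This follows from Eq.~(\ref{wells}), using $\varphi\le2U$ and $1-\varphi\le2(1-U)$ near the wells. For small $\ep$ the constant does not depend on $\kappa$.

For (a), take $\kappa=0$. Then $\int|\nabla\varphi|\le\ep\int e$, so $\varphi$ converges in $L^1$ along a subsequence. Since $\int W\le C\ep$, both $\varphi(1-\varphi)$ and $f_i^2-\varphi$ tend to zero in $L^1$. Lower semicontinuity of the total variation completes the proof.

For (b), multiply Eq.~(\ref{point}) by $1-\frac121_G$ and integrate over $\cB$. Use $\int|\nabla\varphi|\le C$, the coarea formula and Eq.~(\ref{level}). At least one level set $F'$ then obeys
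\begin{equation}
\ep\int e-\frac\ep2\int_Ge\ \ge\ P(F')-\tfrac12P(F';G)+c\kappa\Delta(F')-C_\kappa\ep .
\label{pick}
\end{equation}
In particular $\Delta(F')\le C/\kappa$, so $|D\setminus F'|$ is as small as we wish when $\kappa$ is large and $\ep$ is small.

It remains to fill the cavities of $F'$. Let $G_\tau=\{\bx\in D:{\rm dist}(\bx,\partial D)>2\eta-\tau\}$ for $0\le\tau\le\eta$, with $\eta$ so small that these sets are smooth and contain $G$. Put $a(\tau)=|G_\tau\setminus F'|$ and $\Pi(\tau)=P(F';G_\tau)$. For almost every $\tau$,
\begin{equation}
P(F'\cup G_\tau)=P(F')-\Pi+a',\qquad a^{2/3}\le P(G_\tau\setminus F')=\Pi+a',
\end{equation}
where the inequality is isoperimetric. If $a'>\Pi/4$ almost everywhere, then $a>0$ and $a^{2/3}\le5a'$. This forces $a(\eta)\ge(\eta/15)^3$, which is false for large $\kappa$. Hence $a'\le\Pi/4$ at some admissible $\tau$. There $a\le\frac54a^{1/3}\Pi$, so $2Ka\le\Pi/4$ for large $\kappa$. The set $F=F'\cup G_\tau$ has $\Delta(F)\le\Delta(F')+2a$, and therefore
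\[
P(F)+K\Delta(F)\le P(F')-\tfrac12\Pi+K\Delta(F').
\]
Since $\Pi\ge P(F';G)$, Eq.~(\ref{pick}) with $c\kappa\ge K$ gives Eq.~(\ref{surf}). \done

The matching upper bound uses the factorization of Lassoued and Mironescu \cite{LM}. For a smooth $D\Subset\cB$ of volume $V$, let $t(\bx)$ be the signed distance to $\partial D$, positive inside. Put $\phi=\gamma(t/\ep)$, interpolated smoothly to the values $0$ and $f^*$ over $\sqrt\ep<|t|<2\sqrt\ep$.

\medskip\noindent
{\bf Lemma 2.} \emph{Let $w_1,w_2$ be $H^1$ functions on a fixed neighborhood of $\bar D$, with $|w_i|\le1$ and $Q=\ep^{-2}\sum_i\int(1-|w_i|^2)^2\le1/\ep$. Choose constants $\nu_i>0$ that normalize $u_i=\nu_i\phi_iw_i$. Then $|\nu_i-1|$ and $\Delta(D)$ are $O(\ep\sqrt{1+Q})$, and}
\begin{equation}
\int e\le\frac{P(D)}\ep+\sum_i\alpha_i\nu_i^2\int\phi_i^2\,\big|\nabla|w_i|\big|^2+C(1+Q).
\end{equation}

\noindent\emph{Proof.} The surface at distance $t$ from $\partial D$ has area $P(D)+O(t)$. Thus $\int e[\phi]=P(D)/\ep+O(1)$ and $\int|\phi_i^2-1_D|=O(\ep)$. Together with $\int(1-|w_i|^2)\le C\ep\sqrt Q$, this gives the bounds on $\nu_i$ and $\Delta(D)$.

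The function $\zeta_i=\nu_i^2|w_i|^2-1$ then has $\|\zeta_i\|^2\le C\ep^2(1+Q)$. Integrate the gradient cross term by parts, and expand $W$ to first order in the densities. This gives
\[
\int e\le\int e[\phi]+\sum_i\int\Big[\alpha_i\nu_i^2\phi_i^2\big|\nabla|w_i|\big|^2+\mathcal R_i\zeta_i+\frac{C\zeta_i^2}{\ep^2}\Big],\qquad
\mathcal R_i=\phi_i\Big[-\alpha_i\nabla^2\phi_i+\frac{\partial_iW(\phi)}{2\ep^2}\Big].
\]
By the profile equation, $\mathcal R_i=-\alpha_i\phi_i\gamma_i'(t/\ep)\nabla^2t/\ep$ up to exponentially small terms. Hence $\|\mathcal R_i\|^2\le C/\ep$, and the Cauchy-Schwarz inequality finishes the proof. \done

\subsection{Vortex energy in the bulk}

We bound the flow energy without locating the vortices. Instead we average the circulation over all circles, in the spirit of the Fefferman-de la Llave decomposition of the Coulomb energy \cite{FdL}.

Fix a unit vector $\bn$, and let $\oint_{\bx,r}$ run over the circle of center $\bx$ and radius $r$ normal to $\bn$. Every field $\bY\in L^2(\mathbb R^3)$ satisfies
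\begin{equation}
\int_0^\infty\frac{dr}{r^3}\int d\bx\,\Big(\oint_{\bx,r}\bY\cdot d\mathbf l\Big)^2\le2\pi^2\|\bY\|^2 .
\label{circles}
\end{equation}
Indeed, the Fourier transform in $\bx$ of the circulation has modulus at most $2\pi r|J_1(k_\perp r)||\hat\bY(\mathbf k)|$, and $\int_0^\infty J_1(t)^2dt/t=1/2$.

\medskip\noindent
{\bf Lemma 3.} \emph{Let $\ln(1/\ep)\le b\le C\ep^{-1/2}$ and $\ell_b=\ln[1/(\ep\sqrt b)]$. Let $\ba_\ep\to\ba$ in $C^1(\bar G)$, and put $\bq=\bp_i-bf_i\ba_\ep$ for one species $i$. Assume that $f\to f^*$ in $L^2(G)$, that $\int_G(e+|\bq|^2)\le Cb\ell_b$, and that $\bq/b$ converges weakly in $L^2(G)$ to $\bv-\ba$. Then $\curl\bv$ is a finite measure on $G$, and}
\begin{equation}
\liminf\frac1{b\ell_b}\int_G|\bq|^2\ge\int_G|\curl\bv| .
\end{equation}

\noindent\emph{Proof.} Put $\bY=f_i\bq/\max(1,f_i^2)$. Then $|\bY|\le|\bq|$, and $\bY/b$ has the same weak limit as $\bq/b$. Fix $\chi\in C_c^\infty(G)$ and define
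\[
S(\bx,r)=\oint_{\bx,r}(\bY+b\ba_\ep)\cdot d\mathbf l,\qquad r_0=\ep\ell_b<r<r_1=b^{-1/2}.
\]
Let $\|\cdot\|_*$ be the norm of $L^2(d\bx\,dr/r^3)$ on this range of radii.

Split $\chi(\bx)S$ into the circulations of $\chi\bY$, of $(\chi(\bx)-\chi)\bY$ and of $\chi(\bx)b\ba_\ep$. The second has norm at most $Cr_1\|\bq\|_{L^2(G)}\le C\sqrt{\ell_b}$, by Cauchy-Schwarz. The third is $O(br^2)$ by Stokes' theorem, so its norm is at most $C\sqrt b$. Applying Eq.~(\ref{circles}) to the first gives
\begin{equation}
\|\chi S\|_*^2\le2\pi^2\|\chi\bq\|^2+o(b\ell_b).
\label{Sup}
\end{equation}

Next we show that $S$ is nearly quantized. The wave functions are $H^1$ on almost every circle, and there are three cases.

(i) On the whole circle, $|f-f^*|<1/2$. The phase $\theta_i$ of $u_i$ then has circulation in $2\pi\mathbb Z$, and
\[
|\bY+b\ba_\ep-\nabla\theta_i|=(1-f_i^2)_+|\bq|/f_i\le C\sqrt W|\bq|\le C\ep(e+|\bq|^2).
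\]

(ii) On the whole circle, $|f|<1/2$, so the circle lies in a cavity. Then $|\bY|\le C\sqrt W|\bq|$, and $|S|\le C\ep\oint(e+|\bq|^2)+Cbr^2$. For each $r$, the centers of such circles occupy a volume at most $|G\cap\{|f|<1/2\}|=o(1)$.

(iii) Otherwise $f$ is somewhere at distance at least $1/2$ from both wells. Either it stays at distance at least $1/4$ on the whole circle, whose length exceeds $\ep$, or it moves by $1/4$ through a region where $W\ge c$. In both events $\ep\oint e\ge c$. Since ${\rm dist}(S,2\pi\mathbb Z)\le\pi$ always, this distance is at most $C\ep\oint e$.

The three cases together give
\begin{equation}
\int\chi^2\,{\rm dist}(S,2\pi\mathbb Z)\,d\bx\le C\ep r\,b\ell_b+o(1)\,br^2 ,
\end{equation}
and the integral of this bound against $dr/r^3$ is $o(b\ell_b)$.

Let $\langle\chi^2\rangle_r$ be the mean of $\chi^2$ over the disk bounded by the circle. Stokes' theorem and weak convergence give, uniformly in $r<r_1$,
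\begin{equation}
\int\chi^2S\,d\bx=\pi r^2\int(\bY+b\ba_\ep)\cdot\curl(\langle\chi^2\rangle_r\bn)=\pi r^2b\,[T+o(1)],
\end{equation}
where $T=\int\bv\cdot\curl(\chi^2\bn)$. Every real number $S$ obeys $S^2\ge2\pi S-2\pi\,{\rm dist}(S,2\pi\mathbb Z)$. Since $\ln(r_1/r_0)=\ell_b-\ln\ell_b$, we obtain
\[
\|\chi S\|_*^2\ge2\pi^2b\ell_b\,[T-o(1)].
\]

Let $\mathfrak m$ be a weak limit of the measures $|\bq|^2d\bx/b\ell_b$. Comparison with Eq.~(\ref{Sup}) shows that $T\le\int\chi^2d\mathfrak m$. Every nonnegative test function is a smooth limit of squares, so $\bn\cdot\curl\bv\le\mathfrak m$. This holds for every $\bn$, and hence $|\curl\bv|\le\mathfrak m$. \done

\subsection{Onset of vorticity in the two species}

We first consider slow rotation at fixed frequency, $\omega=\lambda\ell$, where $\ell=\ln(1/\ep)$ and $\lambda>0$. On the unit ball $B$ centered at $\mathbf X$, define
\begin{equation}
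\Gamma(\lambda)=\min_{\bv}\int_B\Big[\tfrac12|\bv|^2+\tfrac12|\curl\bv|-\lambda\,\bA\cdot\bv\Big].
\label{Gamma}
\end{equation}
This is a vortex-density functional of the type derived in Refs.~\onlinecite{BJOS,BJOS2}. It is strictly convex, coercive and lower semicontinuous on $L^2$, so it has a unique minimizer $\bv_\lambda$. We put $\cG(\lambda)=V^{-1}\int_B\bA\cdot\bv_\lambda$.

\medskip\noindent
{\bf Theorem 1.} \emph{Assume (H), and let $\omega=\lambda\ell$. Then}
\begin{equation}
\min(E-\omega L)=\frac{4\pi}\ep+\ell^2\Big[\sum_i\frac{c_i}{M_i}\Gamma(M_i\lambda)+o(1)\Big].
\label{onset}
\end{equation}
\emph{In the minimizers both $f_i^2$ tend to $1_B$, up to translation, and $\bp_i/\ell$ tends weakly in $L^2(B)$ to $\bv_{M_i\lambda}$. The angular momentum per atom of species $i$ is $\hbar\ell\,[\cG(M_i\lambda)+o(1)]$.}

\emph{For $\lambda\le3/2$ one has $\bv_\lambda=0$. For $\lambda>3/2$ one has $\curl\bv_\lambda\ne0$, $\cG(\lambda)>0$ and}
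\begin{equation}
\tfrac25\lambda-1\le\cG(\lambda)\le\tfrac25\lambda-\tfrac35 .
\label{Gbounds}
\end{equation}

\noindent\emph{Proof. Upper bound.} We use Theorem 2(ii) of Ref.~\onlinecite{BJOS}, with its Remarks 2 and 4. For a smooth field $\bv$ on a ball slightly larger than $B$, it provides functions $w\in H^1$ such that
\[
\frac{{\rm Im}(\bar w\nabla w)}\ell\rightharpoonup\bv,\qquad
\frac{|\nabla w|^2}{\ell^2}\rightharpoonup|\bv|^2+|\curl\bv|\ \text{ as measures},\qquad
\int\frac{(1-|w|^2)^2}{\ep^2}=o(\ell^2).
\]
Replacing $w$ by $w/\max(1,|w|)$ does not raise either energy density, and changes the current by $o(1)$ in $L^1$. Insert such functions, for two fields $\bv_1,\bv_2$, into Lemma 2. The limit measures give no weight to $\partial B$, so
\[
E-\omega L\le\frac{4\pi}\ep+\ell^2\sum_i\int_B\big[\alpha_i(|\bv_i|^2+|\curl\bv_i|)-c_i\lambda\,\bA\cdot\bv_i\big]+o(\ell^2).
\]
Smooth fields approximate the minimum in Eq.~(\ref{Gamma}), by dilation and mollification. This proves the upper bound in Eq.~(\ref{onset}).

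\emph{Lower bound.} By Eq.~(\ref{square}), a minimizer satisfies
\[
\int e+\sum_i\alpha_i\|\bq_i\|^2\le4\pi/\ep+C\ell^2 .
\]
Lemma 1(a) and the isoperimetric theorem show that the limiting shape is a unit ball $B$. Fix $G\Subset B$. For large $K$ the isoperimetric inequality gives $P(F)+K\Delta(F)\ge4\pi$ for every $F$. Lemma 1(b) therefore yields $\int e\ge4\pi/\ep-C$ and $\int_Ge+\sum_i\|\bp_i\|^2\le C\ell^2$.

Let $\bv_i$ be a weak limit of $\bp_i/\ell$. Since $f_i\to1_B$ in $L^2$, we have $L_i/\ell\to c_i\int_B\bA\cdot\bv_i$. Apply Lemma 3 with $b=\ell$ and any smooth $\ba$. Expanding the square gives
\[
\liminf\frac{\|\bp_i\|^2}{\ell^2}\ge\int_G\big[|\curl\bv_i|+2\ba\cdot\bv_i-|\ba|^2\big].
\]
Let $\ba\to\bv_i$ in $L^2$, and then let $G$ exhaust $B$. This proves Eq.~(\ref{onset}). Uniqueness of the minimizer forces $\bv_i=\bv_{M_i\lambda}$ in $B$.

\emph{Threshold.} In cylindrical coordinates $(r,\vartheta,z)$ define
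\begin{equation}
\mathbf Z=\tfrac13\big[(1-r^2)\,\hat{\mathbf z}+rz\,\hat{\mathbf r}\big].
\end{equation}
Then $\curl\mathbf Z=\bA$. On the sphere, $\mathbf Z=z\bx/3$ is normal to the surface. Inside it, $9|\mathbf Z|^2=(1-r^2)^2+r^2z^2\le1-r^2$. Integration by parts gives
\begin{equation}
\int_B\bA\cdot\bv=\int_B\mathbf Z\cdot\curl\bv\le\frac13\int_B|\curl\bv|
\label{calib}
\end{equation}
for smooth $\bv$, and the inequality extends to all $\bv$ by approximation.

Stationarity under $\bv_\lambda\to t\bv_\lambda$ reads
\[
\|\bv_\lambda\|^2+\frac12\int_B|\curl\bv_\lambda|=\lambda V\cG .
\]
Thus $\cG\ge0$, and Eq.~(\ref{calib}) gives $\|\bv_\lambda\|^2\le(\lambda-\frac32)V\cG$. Hence $\bv_\lambda=0$ for $\lambda\le3/2$. Since $\int_B|\bA|^2=2V/5$, Cauchy-Schwarz gives the upper bound in Eq.~(\ref{Gbounds}). The variation $\bv_\lambda+t\bA$ with $t>0$ gives the lower bound, because $\int_B|\curl\bA|=2V$.

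Finally, take $\bv=g(r)\hat{\boldsymbol\vartheta}/r$, where $g$ vanishes near the axis and rises smoothly to $1$ within a thin tube. As the tube shrinks, $\int_B\bA\cdot\bv\to4\pi/3$ and $\int_B|\curl\bv|\to4\pi$. For $\lambda>3/2$, a small multiple of such a field has negative energy. Then $\bv_\lambda\ne0$, so $\cG>0$, and Eq.~(\ref{calib}) shows that $\curl\bv_\lambda\neq0$. \done

The condition $M_i\lambda=3/2$ is Eq.~(\ref{omegac}). Equation (\ref{calib}) expresses the optimality of the diameter as a vortex line, which has a known analog for a superconducting ball \cite{ABM}.

Ref.~\onlinecite{CA} explains the preference for Rb by its smaller value of $\rho_i/m_i$, which sets the energy of one line. At fixed frequency the density cancels, because the angular momentum of a line is also proportional to $\rho_i$. The order of onset is thus fixed by the masses alone. Macroscopic vorticity is present only in the heavier species when
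\begin{equation}
\omega_{c,2}<\omega\le\frac{m_2}{m_1}\,\omega_{c,2},
\label{window}
\end{equation}
which spans a factor $87/41\simeq2.12$ for K-Rb.

\subsection{Angular momentum and shapes of large droplets}

We now turn to rotation fast enough to deform the droplet. In our units the reduced variables of Ref.~\onlinecite{CA}, and the energy in units of $8\sigma R^2$, are
\begin{equation}
\Lambda=\sqrt{\ep/8}\,L,\qquad\Omega=\sqrt{\ep/8}\,\omega,\qquad\cE=\ep E/8 .
\end{equation}
A classical drop $F$ of volume $V$ has energy
\begin{equation}
\cE_\Lambda(F)=\frac{P(F)}8+\frac{\Lambda^2}{2I(F)} .
\end{equation}

A \emph{copy} of a drop is its image under a translation and a rotation about $z$. We call a smooth drop $D$ \emph{stable} at $\Lambda$ if every drop of the same volume whose surface is sufficiently $C^1$-close to $\partial D$ has larger energy, unless it is a copy of $D$. This is the property tested by the classical second-variation analysis. That analysis, carried out numerically, finds stable oblate drops up to $\Lambda\simeq1.2$ and stable two-lobed drops from there to $\Lambda\simeq2$ \cite{BS}. Our proofs do not rely on these values.

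Let $d(n)$ be the $L^1$ distance from $n$ to the nearest indicator function of a copy of $D$, and let $d(F)=d(1_F)$. We first extend stability to rough competitors, using the selection principle of Ref.~\onlinecite{select}.

\medskip\noindent
{\bf Lemma 4.} \emph{If $D$ is stable, there is $\delta>0$ such that $\cE_\Lambda(F)>\cE_\Lambda(D)$ whenever $F\subset2\cB$, $|F|=V$ and $0<d(F)\le2\delta$.}
\medskip

\noindent\emph{Proof.} Otherwise there are sets $F_k$ with $\cE_\Lambda(F_k)\le\cE_\Lambda(D)$ and $0<d_k=d(F_k)\to0$. After moving them, we may assume that $|F_k\triangle D|=d_k$ and that all lie in one ball containing $\bar D$. Among subsets of this ball with volume $V$, let $H_k$ minimize
\[
\cE_\Lambda(H)+K|d(H)-d_k|+K\big||H\triangle D|-d_k\big| .
\]
Comparison with $F_k$ shows that the minimum is at most $\cE_\Lambda(D)$.

The divergence theorem, applied to an extension of the normal of $D$, gives $P(H)\ge P(D)-C|H\triangle D|$. Also, $1/I$ is Lipschitz in $L^1$ on these sets. For large $K$ it follows that $|H_k\triangle D|\le2d_k$.

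All terms other than the area are Lipschitz in $L^1$. Intersecting a competitor with the ball does not increase its area, and its volume can be restored by a smooth deformation at proportional cost. Hence $P(H_k)\le P(H)+C|H\triangle H_k|$ for all small local modifications $H$, uniformly in $k$. Sets with this property that converge in $L^1$ to a smooth set have boundaries converging in $C^1$ \cite{select,maggi}. Stability then forces $H_k$ to be a copy of $D$ and $d(H_k)=d_k$. This contradicts $d_k>0$. \done

Following the usual construction of local minimizers \cite{KS}, let $\cE(\Lambda)$ be the least reduced energy among states with reduced angular momentum $\Lambda$ and $d(n)\le\delta$.

\medskip\noindent
{\bf Theorem 2.} \emph{Assume (H). Let $D\Subset\cB$ be stable at $\Lambda>0$, and put $\Omega_{\rm cl}=\Lambda/I(D)$. Then}
\begin{equation}
\cE(\Lambda)=\cE_\Lambda(D)+\Omega_{\rm cl}\,\Lambda_0\,[1+o(1)],\qquad
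\Lambda_0=\frac{\pi}{\sqrt8}\,\sqrt\ep\,\ln\frac1\ep .
\label{shift}
\end{equation}
\emph{In the minimizers both $f_i^2$ tend in $L^1$ to $1_D$, up to copies. The constraint $d(n)\le\delta$ is therefore inactive for small $\ep$, and these states are local energy minima at fixed $N_1$, $N_2$ and $L$.}

\emph{Moreover, with $\omega_{\rm cl}=\sqrt{8/\ep}\,\Omega_{\rm cl}$, the currents satisfy $f_i\bp_i/\omega_{\rm cl}\to M_i\bA1_D$ in $L^1$. In physical units, species $i$ thus has the coarse-grained vortex density $m_i\omega_{\rm cl}/\pi\hbar$ throughout the drop. It contributes the fraction $N_i/N$ of the correction in Eq.~(\ref{shift}).}
\medskip

\noindent\emph{Proof.} For frequencies $\omega$ comparable to $\omega_{\rm cl}\propto\ep^{-1/2}$,
\begin{equation}
\ell_\omega=\ln\frac1{\ep\sqrt\omega}=\frac34\ln\frac1\ep+O(1)=\frac14\ln N+O(1).
\label{quarter}
\end{equation}
We must show that the minimal energy is $8\cE_\Lambda(D)/\ep+\omega_{\rm cl}V\ell_\omega[1+o(1)]$.

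\emph{Upper bound.} Take $\omega\in[\omega_{\rm cl}/2,2\omega_{\rm cl}]$ and $b_i=2M_i\omega$. For species $i$, place vertical lines on a square lattice of cell area $2\pi/b_i$. Let $r_i(\bx)$ be the distance to the nearest line, and let $\Phi_i(x,y)$ be a periodic solution of
\[
-\nabla^2\Phi_i=2\pi\sum_{\rm lines}\delta^{(2)}-b_i .
\]
By scaling, $|\nabla\Phi_i|\le1/r_i+C\sqrt{b_i}$.

In Lemma 2 choose $|w_i|=\min(1,r_i/\ep)$, so that $Q\le C\omega$. This fixes the densities, and hence $\bA$. Choose the phases by
\[
\nabla\theta_i=M_i\omega\bA-\hat{\mathbf z}\times\nabla\Phi_i .
\]
This field is irrotational off the lines and has circulation $2\pi$ around each, so $w_i$ is single valued. It gives $|\bq_i|=f_i|\nabla\Phi_i|$.

The integral of $|\nabla|w_i||^2+|w_i|^2|\nabla\Phi_i|^2$ over one cell is at most $2\pi\ell_\omega+C$. Its mean is therefore at most $b_i(\ell_\omega+C)$. Tile space by cubes built on the cells. Those meeting the surface layer have total volume $O(\ep^{1/4})$. Since $\sum_i\alpha_ib_i=\omega$, Lemma 2 gives
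\begin{equation}
\int e+\sum_i\alpha_i\|\bq_i\|^2\le\frac{P(D)}\ep+\omega V\ell_\omega+C\omega ,
\end{equation}
together with $\|\bq_i\|^2\le C\omega\ell_\omega$ and $I=I(D)+O(\ep\sqrt\omega)$.

The angular momentum of this state is continuous in $\omega$ and equals
\[
\omega I+\sum_ic_i\int f_i\,\bA\cdot\bq_i=\omega I+O(\sqrt{\omega\ell_\omega}).
\]
It therefore takes exactly the prescribed value $L$ at some $\omega=\omega_{\rm cl}[1+o(1)]$. Using $\omega L-\frac12\omega^2I\le L^2/2I$ in Eq.~(\ref{square}), we find
\begin{equation}
E\le\frac8\ep\cE_\Lambda(D)+\omega_{\rm cl}V\ell_\omega[1+o(1)].
\label{upper}
\end{equation}

\emph{Lower bound.} For a minimizer, choose $\omega=L/I$ in Eq.~(\ref{square}). Then
\begin{equation}
E=\int e+\frac{4\Lambda^2}{\ep I}+\sum_i\alpha_i\|\bq_i\|^2 .
\label{exact}
\end{equation}
By Eq.~(\ref{upper}) and Lemma 1(a), the densities converge to the indicator of a set with $d\le\delta$ and classical energy at most $\cE_\Lambda(D)$. By Lemma 4 this set is a copy of $D$, which we again call $D$. In particular $\omega/\omega_{\rm cl}\to1$.

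Fix $G\Subset D$ and take $F$ from Lemma 1(b). For small $\ep$ we have $P(F)+K\Delta(F)\le C$, with $C$ independent of $K$. Dilate $F$ to a set $\tilde F$ of volume $V$. The dilation factor is $1+O(\Delta(F))$, so
\[
|P(\tilde F)-P(F)|+|I(\tilde F)-I|+|\tilde F\triangle F|\le C\Delta(F).
\]
For large $K$, the set $\tilde F$ lies in $2\cB$ and has $d(\tilde F)\le2\delta$, and the term $K\Delta(F)$ absorbs these errors. Lemma 4 then gives
\[
P(F)+K\Delta(F)+\frac{4\Lambda^2}I\ge8\cE_\Lambda(\tilde F)\ge8\cE_\Lambda(D).
\]
Combining Eqs.~(\ref{surf}) and (\ref{exact}), we obtain
\begin{equation}
E\ge\frac8\ep\cE_\Lambda(D)+\frac12\int_Ge+\sum_i\alpha_i\|\bq_i\|^2-C_G .
\label{lower}
\end{equation}

Comparison with Eq.~(\ref{upper}) shows that $\int_Ge+\sum_i\|\bq_i\|^2\le C\omega\ell_\omega$. Hence $\bq_i/\omega\to0$ in $L^2$, which proves the statement about the currents. Lemma 3 now applies with $b=\omega$, $\ba_\ep=M_i\bA$ and $\bv=\ba$. Since $|\curl\bv|=2M_i$, it gives
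\[
\liminf\frac{\alpha_i\|\bq_i\|^2}{\omega\ell_\omega}\ge2\alpha_iM_i|G|=c_i|G| .
\]
Insert this into Eq.~(\ref{lower}) and let $G$ exhaust $D$. The result matches Eq.~(\ref{upper}), so the bound for each species is also attained. \done

In physical units Eq.~(\ref{shift}) is Eq.~(\ref{main}). The masses drop out because the energy of a line is proportional to $\rho_i/m_i$, while the number of lines is proportional to $m_i$. The shape drops out because the total line length depends only on the volume. The factor $1/4$ arises because the vortex spacing grows as $\xi N^{1/4}$ at fixed $\Lambda$.

Along a smooth stable branch, the classical energy $\cE_{\rm cl}(\Lambda)$ has slope $\Omega_{\rm cl}$. Theorem 2 can then be written as
\begin{equation}
\cE(\Lambda)=\cE_{\rm cl}(\Lambda+\Lambda_0)+o(\Lambda_0),\qquad\Lambda_0\propto N^{-1/6}\ln N .
\end{equation}
The mean angular velocity $\bar\Omega$ over a fixed interval $[\Lambda_1,\Lambda_2]$ of the branch is the difference quotient of $\cE$. It obeys
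\begin{equation}
\bar\Omega-\bar\Omega_{\rm cl}=\Lambda_0\,\frac{\Omega_{\rm cl}(\Lambda_2)-\Omega_{\rm cl}(\Lambda_1)}{\Lambda_2-\Lambda_1}+o(\Lambda_0).
\end{equation}
In this averaged sense, the quantum $\Omega$-$\Lambda$ diagram is the classical one translated to the left by $\Lambda_0$. The rising oblate branch lies above its classical counterpart, and the falling prolate branch lies below it. The prolate three-vortex droplet of Ref.~\onlinecite{CA} at $\Lambda=0.9$, to the left of the classical bifurcation, is consistent with this sign. Three vortices are too few to test the coefficient.

In the same diagram, the thresholds (\ref{omegac}) lie at $\Omega_{c,i}=3\Lambda_0/2\pi M_i$. The window (\ref{window}) therefore shrinks to the origin at the same rate as the shift. At any fixed $\Lambda$ on a stable branch, a sufficiently large K-Rb droplet in its lowest state hosts vortices in both species, with Rb and K vortex densities in the ratio $87:41$.

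\section{Conclusions}

We have derived the classical rotating drop from the two-component energy functional of a self-bound Bose mixture, together with its leading correction. The qualitative resemblance found in Ref.~\onlinecite{CA} becomes exact for large $N$. The approach is slow, of order $N^{-1/6}\ln N$, and it amounts to an offset of $\frac14\hbar\ln N$ per atom in the angular momentum. The preference for the heavier species has a definite range: it governs the window (\ref{window}), above which both species carry vorticity. The proofs rest on the coexistence property (H), so they also cover other mixtures and other local equations of state that satisfy it.

These results are asymptotic and concern energy minima rather than dynamics. Theorem 1 resolves vorticity on the scale of $\ln N$ lines, and does not exclude a smaller amount below threshold. Theorem 2 determines the frequency shift averaged over intervals of $\Lambda$, not at each point. It also leaves open the terms of order $\hbar\omega N$, where the core structure and the relative arrangement of the two vortex lattices should enter. Those terms will be needed for a quantitative comparison with droplets that contain only a few vortices.

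\end{document}
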